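\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Multiple Rogers--Ramanujan Identities]
{A One Dimensional Proof of the \\
$B_n$ and $D_n$ Rogers--Ramanujan Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coskun's $B_n$ and $D_n$ Rogers--Ramanujan identities, which evaluate
$n$--fold $q$--series as determinants of theta functions, are proved
for every $n$ by summing one double series in two orders. The resulting
identity shows that the matrices behind the two sides differ by
triangular row and column operations. No multivariable Bailey Lemma is
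needed. The only results assumed are the terminating $q$--binomial
theorem, the Jacobi triple product identity and the Vandermonde
determinant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Rogers--Ramanujan identities evaluate two members of the family of
series
\begin{equation}
\label{eq:R}
R_a:=\sum_{l=0}^\infty \frac{q^{l(l+a)}}{(q)_l},\qquad a\in\Z .
\end{equation}
Throughout, $0<|q|<1$, a square root $q^{1/2}$ is fixed, and
$(z)_l=(z;q)_l:=\prod_{i=0}^{l-1}(1-zq^i)$ for $0\le l\le\infty$. In
terms of the theta function $\theta(z;q):=(z;q)_\infty(q/z;q)_\infty$,
the identities read
\begin{equation}
\label{eq:RR}
R_\delta=\frac{1}{\theta(q^{1+\delta};q^5)},\qquad \delta\in\{0,1\}.
\end{equation}
They are due to Rogers~\cite{Rogers}. Bailey~\cite{Bailey} traced
Rogers' method to an interchange of two summations, and very short
proofs of this kind were later given by Bressoud~\cite{Bressoud} and
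Paule~\cite{Paule}. Garrett, Ismail and Stanton~\cite{GIS} evaluated
the other series in the family (see also~\cite{BP}).

Coskun~\cite{Coskun1} extended~\eqref{eq:RR} to the root systems $B_n$
and $D_n$. For integers $n\ge1$ and $m\ge0$, put
\begin{equation}
\label{eq:F}
F_m:=\sum_{\lambda\in\Z_{\ge0}^n}\ \prod_{i=1}^n
\frac{q^{(m+n-1)(\lambda_i-n+i)+(\lambda_i-n+i)^2}}{(q)_{\lambda_i}}
\prod_{1\le i<j\le n}(1-q^{\lambda_i-\lambda_j}).
\end{equation}
His two $D_n$ identities, one for each $\delta\in\{0,1\}$, are
\begin{multline}
\label{eq:Dn}
F_\delta=\frac{(-1)^{\binom n2}\,q^{\binom n2(4n+3\delta-2)/6}}
{2\,\theta(q;q^5)^n\,\theta(q^2;q^5)^n}
\det_{1\le i,j\le n}\Big(q^{(j-1)(n-i+\delta/2)}\,
\theta(q^{4n+2\delta+1-4i+j};q^5)\\
+q^{-(j-1)(n-i+\delta/2)}\,\theta(q^{4n+2\delta+3-4i-j};q^5)\Big),
\end{multline}
and his $B_n$ identity is
\begin{multline}
\label{eq:Bn}
F_2=\frac{(-1)^{\binom n2+n}\,q^{n(n+1)(4n-1)/12}}
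{\theta(q;q^5)^n\,\theta(q^2;q^5)^n}
\det_{1\le i,j\le n}\Big(q^{(j-1/2)(n-i+1)}\,
\theta(q^{6+4n-4i+j};q^5)\\
-q^{-(j-1/2)(n-i+1)}\,\theta(q^{7+4n-4i-j};q^5)\Big).
\end{multline}

The proof in~\cite{Coskun1} starts from the cocycle identity for
elliptic Jackson coefficients~\cite{CG}, \cite{Rains}. It passes
through an elliptic $BC_n$ Bailey Lemma, a $BC_n$ Watson
transformation and a $BC_n$ Rogers--Selberg identity, and then unfolds
a sum over partitions into a sum over $\Z^n$. The later
treatment~\cite{Coskun2} also rests on the $BC_n$ Bailey Lemma. Coskun
observed in~\cite{Coskun1} that $F_m$ is, up to a simple factor, a
Toeplitz determinant in the series $R_a$, but found no evident direct
way of comparing it with the theta determinants when $n>2$.

This paper carries out that comparison, and so proves~\eqref{eq:Dn}
and~\eqref{eq:Bn} for all $n$. The elliptic Bailey Lemma and the rest
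of the $BC_n$ theory are neither used nor reproved. The classical
identities~\eqref{eq:RR}, which are the case $n=1$ of~\eqref{eq:Dn},
are not assumed either.

Section~\ref{sec:one} proves three short lemmas on the classical Bailey
matrix, none of which involves $n$. Section~\ref{sec:multiple} combines
them in a double series depending on a row index and a column index,
and takes its determinant. Building multiple series identities from
determinants of one dimensional ones is an established method; see
Gustafson and Krattenthaler~\cite{GK}, Schlosser~\cite{Schlosser}, and
Rosengren and Schlosser~\cite{RS}. The one dimensional tools are
standard as well. What is added here is the observation that shifted
Bailey pairs supply the row operations, and $q^{-1}$--Hermite
polynomials the column operations, that connect Coskun's determinants.

\section{The One Dimensional Bailey Matrix}
\label{sec:one}

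Two classical formulas~\cite{GR} will be used. They are the terminating
$q$--binomial theorem and the Jacobi triple product identity,
\begin{gather}
\label{eq:binomial}
\sum_{j=0}^N\frac{(-1)^jq^{\binom j2}z^j}{(q)_j(q)_{N-j}}
=\frac{(z)_N}{(q)_N},\qquad N\ge0,\\
\label{eq:jtp}
\sum_{k\in\Z}(-1)^kq^{\binom k2}z^k=(q)_\infty\,\theta(z;q),
\qquad z\ne0 .
\end{gather}
Set $1/(q)_l=0$ for $l<0$, so that $(1-q^l)/(q)_l=1/(q)_{l-1}$ for
every integer $l$. Sums with no stated range run over $\Z$.

\begin{definition}
Fix an integer $m\ge0$. For $l,k\in\Z$, let
\begin{equation*}
M_{lk}:=\frac{1}{(q)_{l-k}(q)_{l+k+m}},\qquad S_k:=q^{k(k+m)},\qquad
x_k:=q^{k+m/2},\qquad y_k:=x_k+x_k^{-1}.
\end{equation*}
\end{definition}

The entry $M_{lk}$ vanishes unless $-l-m\le k\le l$. Note also that
$1/(q)_l$ is bounded in $l$. Every infinite series below carries a
power of $q$ whose exponent grows quadratically in each summation
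index, while its other factors grow at most exponentially. All
rearrangements and termwise limits are therefore justified by dominated
convergence.

\subsection{The Weak Bailey Lemma}
The first lemma is the weak form of the Bailey Lemma used
in~\cite{Bressoud} and~\cite{Paule}. A proof is included for
completeness.

\begin{lemma}
\label{lem:bailey}
For all $l,k\in\Z$,
\begin{equation}
\label{eq:bailey}
\sum_u\frac{S_u}{(q)_{l-u}}\,M_{uk}=M_{lk}\,S_k .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=l-k$, $B=l+k+m$ and $j=l-u$. Since $S_u/S_k=q^{(A-j)(B-j)}$, the
claim is that
\[
f(A,B):=\sum_j\frac{q^{(A-j)(B-j)}}{(q)_j(q)_{A-j}(q)_{B-j}}
=\frac1{(q)_A(q)_B}.
\]
This is clear for $A\le0$. For $A>0$, multiply the summand by
$1-q^A=(1-q^{A-j})+q^{A-j}(1-q^j)$, and replace $j$ by $j+1$ in the
second of the two resulting sums. This gives
\[
(1-q^A)f(A,B)=\sum_j
\frac{q^{(A-1-j)(B-j)}\big(q^{B-j}+(1-q^{B-j})\big)}
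{(q)_j(q)_{A-1-j}(q)_{B-j}}=f(A-1,B),
\]
and the claim follows by induction on $A$.
\end{proof}

\subsection{Two Families of Polynomials}
Summing $M_{lk}$ over either index, with suitable weights, produces a
polynomial. Only its degree and leading coefficient will matter. The
sum over $l$ is treated first.

\begin{lemma}
\label{lem:columns}
For each $s\ge0$ there is a monic polynomial $h_s$ of degree $s$ such
that, for all $k\in\Z$,
\begin{equation}
\label{eq:columns}
\sum_l x_l^{-s}S_l\,M_{lk}=\frac{S_k\,h_s(y_k)}{(q)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$, and denote the left hand side by $c_s$ for any $s\in\Z$.
Letting $l\to\infty$ in~\eqref{eq:bailey} gives $c_0=S_k/(q)_\infty$.
Next,
\[
M_{l-1,k}=(1-x_l/x_k)(1-x_lx_k)\,M_{lk}=(1-y_kx_l+x_l^2)\,M_{lk}.
\]
Multiply by $x_l^{-s-1}S_l=q^{-s}x_{l-1}^{1-s}S_{l-1}$ and sum over $l$
to get $q^{-s}c_{s-1}=c_{s+1}-y_kc_s+c_{s-1}$. In particular
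$c_1=y_kc_0$. Hence~\eqref{eq:columns} holds with $h_0(y)=1$,
$h_1(y)=y$ and
\[
h_{s+1}(y)=y\,h_s(y)-(1-q^{-s})\,h_{s-1}(y).\qedhere
\]
\end{proof}

For the sum over $k$, let $w(z):=\prod_{a=1}^{m-1}(1-q^az)$. In the
cases needed for~\eqref{eq:Dn} and~\eqref{eq:Bn}, one has $w(q^k)=1$
when $m\in\{0,1\}$, and $w(q^k)=1-x_k$ when $m=2$. For $r\ge0$, set
\begin{equation}
\label{eq:pair}
\alpha^{(r)}_k:=(-1)^{k-r}q^{\binom{k-r}2}\,w(q^k),\qquad
\beta^{(r)}_u:=\sum_k M_{uk}\,\alpha^{(r)}_k .
\end{equation}

\begin{lemma}
\label{lem:rows}
One has $\beta^{(r)}_r=1$, and $\beta^{(r)}_u=0$ unless $0\le u\le r$.
Moreover, there is a polynomial $p_r$ of degree $r$, with leading
coefficient $(-1)^rq^{-\binom r2}S_r$, such that, for all $l\in\Z$,
\begin{equation}
\label{eq:rows}
\sum_k M_{lk}\,S_k\,\alpha^{(r)}_k=\frac{p_r(q^l)}{(q)_l}.
\end{equation}
\end{lemma}

\begin{proof}
If $u<0$, then $M_{uk}\ne0$ forces $-m<k<0$, and there $w(q^k)=0$. So
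$\beta^{(r)}_u=0$. Now let $u=r+d$ with $d\ge0$, and let $a$ be an
integer with $0\le a\le m$. Setting $k=u-j$ and
using~\eqref{eq:binomial} gives
\[
\sum_k M_{uk}\,(-1)^{k-r}q^{\binom{k-r}2+ak}
=(-1)^dq^{\binom d2+au}\,\frac{(q^{1-d-a})_{2u+m}}{(q)_{2u+m}}.
\]
Since $0\le d+a\le 2u+m$, this equals $1$ if $d=a=0$ and vanishes
otherwise. The polynomial $w$ has degree at most $m$ and constant term
$1$, so the assertions about $\beta^{(r)}_u$ follow.

By Lemma~\ref{lem:bailey}, the left hand side of~\eqref{eq:rows} is
therefore
\[
\sum_{u=0}^r\frac{S_u\,\beta^{(r)}_u}{(q)_{l-u}}
=\frac1{(q)_l}\sum_{u=0}^r S_u\,\beta^{(r)}_u
\prod_{i=0}^{u-1}(1-q^{-i}q^l).
\]
The last sum is a polynomial in $q^l$, and the term $u=r$ gives its
degree and leading coefficient.
\end{proof}

\begin{remark}
The $h_s$ are the continuous $q$--Hermite polynomials in base
$q^{-1}$~\cite{Askey}. The use of $q$--Hermite polynomials in this
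subject goes back to~\cite{Rogers} and is central to~\cite{GIS}. The
pairs~\eqref{eq:pair} are built from translates of the sequence
$(-1)^kq^{\binom k2}$, whose role as a shifted Bailey pair is developed
by Jouhet~\cite{Jouhet}.
\end{remark}

\section{Multiple $q$--Series Identities}
\label{sec:multiple}

In this section the indices $r,s$ run over $0,\ldots,n-1$, and the
indices $i,j$ run over $1,\ldots,n$.

\subsection{A Determinant Transformation}
For a polynomial $g$, define
\begin{equation}
\label{eq:T}
\begin{split}
T_r(g)&:=\frac{1}{S_r^2\,(q)_\infty}\sum_k S_k^2\,\alpha^{(r)}_k\,g(y_k)\\
&\phantom{:}=\frac1{(q)_\infty}\sum_k(-1)^kq^{5\binom k2+(4r+2m+2)k}\,
w(q^{k+r})\,g(y_{k+r}).
\end{split}
\end{equation}
The second form follows on replacing $k$ by $k+r$, because
$S_{k+r}=S_r\,q^{k^2+(2r+m)k}$.

\begin{lemma}[Key Lemma]
\label{lem:key}
Let $g_s$ be any monic polynomial of degree $s$, for $0\le s<n$. Then
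\begin{equation}
\label{eq:key}
F_m=(-1)^{\binom n2}q^{-m\binom n2-\binom n3}\det_{r,s}\big(R_{m+r-s}\big)
=\prod_{r=0}^{n-1}q^{r(r+m/2)}\cdot\det_{r,s}\big(T_r(g_s)\big).
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the Toeplitz form noted in~\cite{Coskun1}. By the
Vandermonde determinant,
$\prod_{i<j}(1-q^{\lambda_i-\lambda_j})=\det_{i,j}(q^{(j-i)\lambda_i})$.
Insert this in~\eqref{eq:F} and carry out the sum over $\lambda_i$
inside row $i$. With $s=n-i$ and $r=j-1$, the $(i,j)$ entry becomes
$q^{-ms-s(n-1-s)}R_{m+r-s}$. Reversing the rows gives the sign, and
$\sum_s s(n-1-s)=\binom n3$ gives the power of $q$.

For the second equality, consider the double series
\begin{equation}
\label{eq:double}
\sum_{l,k}x_l^{-s}S_l\,M_{lk}\,S_k\,\alpha^{(r)}_k .
\end{equation}
Sum it over $l$ first using Lemma~\ref{lem:columns}, and then over $k$
first using Lemma~\ref{lem:rows}. Comparing the results gives
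\begin{equation}
\label{eq:entry}
S_r^2\,T_r(h_s)=q^{-ms/2}\sum_{l=0}^\infty
\frac{q^{l(l+m-s)}}{(q)_l}\,p_r(q^l).
\end{equation}
Now take the determinant of each side. On the left, $T_r$ is linear and
$g_s-h_s$ lies in the span of $h_0,\ldots,h_{s-1}$, so column
operations replace $h_s$ by $g_s$. On the right, row operations
similarly replace $p_r$ by its leading term, which turns the series
into $(-1)^rq^{-\binom r2}S_rR_{m+r-s}$. Hence
\[
\det_{r,s}\big(T_r(g_s)\big)=\prod_{r=0}^{n-1}
\Big\{(-1)^rq^{-\binom r2-mr/2-r(r+m)}\Big\}\,
\det_{r,s}\big(R_{m+r-s}\big).
\]
This is the second equality, since $\sum_r r=\binom n2$ and
$\sum_r\binom r2=\binom n3$.
\end{proof}

\subsection{The $B_n$ and $D_n$ Identities}
It remains to choose the $g_s$ so that each $T_r(g_s)$ consists of at
most two theta functions.

\begin{theorem}[Coskun's $B_n$ and $D_n$ Rogers--Ramanujan identities]
\label{thm:main}
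Let $n$ be a positive integer and $0<|q|<1$. Then~\eqref{eq:Dn} holds
for $\delta=0$ and $\delta=1$, and~\eqref{eq:Bn} holds.
\end{theorem}

\begin{proof}
Put
\[
C:=\frac{(q^5;q^5)_\infty}{(q)_\infty}
=\frac1{\theta(q;q^5)\,\theta(q^2;q^5)}.
\]
The factor $w(q^{k+r})\,g(y_{k+r})$ in~\eqref{eq:T} is a Laurent
polynomial in $x=x_{k+r}$. By~\eqref{eq:jtp} in base $q^5$, a monomial
$x^e$ in this factor contributes
\begin{equation}
\label{eq:monomial}
C\,q^{e(r+m/2)}\,\theta(q^{4r+2m+2+e};q^5)
\end{equation}
to $T_r(g)$. Set $i=n-r$ and $j=s+1$. This reverses the rows of the
last determinant in~\eqref{eq:key}, and accounts for the sign
$(-1)^{\binom n2}$ in both identities.

Let $m=\delta\in\{0,1\}$, so that $w=1$. Choose $g_0=1$ and
$g_s(x+x^{-1})=x^s+x^{-s}$ for $s\ge1$. By~\eqref{eq:monomial} with
$e=\pm s$, the value $T_r(g_s)$ is the $(i,j)$ entry of the determinant
in~\eqref{eq:Dn}, multiplied by $C$ if $s\ge1$ and by $C/2$ if $s=0$.
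Since $\sum_r r(r+\delta/2)=\binom n2(4n+3\delta-2)/6$,
Lemma~\ref{lem:key} gives~\eqref{eq:Dn}.

Let $m=2$, so that $w(q^{k+r})=1-x$. Choose
$g_s(x+x^{-1})=x^{-s}+x^{1-s}+\cdots+x^s$. Then
$(1-x)\,g_s(x+x^{-1})=x^{-s}-x^{s+1}$. By~\eqref{eq:monomial} with
$e=-s$ and $e=s+1$, the value $T_r(g_s)$ is the $(i,j)$ entry of the
determinant in~\eqref{eq:Bn}, multiplied by $-Cq^{(r+1)/2}$. Since
$\sum_r(r+1/2)(r+1)=n(n+1)(4n-1)/12$, Lemma~\ref{lem:key}
gives~\eqref{eq:Bn}.
\end{proof}

\begin{remark}
The determinant transformation forms of the identities are proved at
the same time. With $\pi_a:=R_a/C$, the first equality
in~\eqref{eq:key} shows that the determinants in~\eqref{eq:Dn}
and~\eqref{eq:Bn} equal
\[
2\,q^{\binom n2(1-n-3\delta/2)}\det_{i,j}(\pi_{\delta+i-j})
\qquad\text{and}\qquad
(-1)^n q^{-n(2n^2+3n-3)/4}\det_{i,j}(\pi_{2+i-j}),
\]
respectively. The arXiv version of~\cite{Coskun1} prints the last sign
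as $(-1)^{\binom n2}$; the case $n=1$ already requires the sign given
here.
\end{remark}

\subsection{A Pentagonal Number Theorem}
The family of $D_n$ pentagonal number theorems in~\cite{Coskun1} is
indexed by the specializations $t=q^k$ of the Macdonald parameter. The
member with $t=q$ follows from the same lemmas.

\begin{cor}
For every positive integer $n$,
\begin{multline*}
(q)_\infty^n\prod_{1\le i<j\le n}(1-q^{j-i})
=\sum_{\mu\in\Z^n}\prod_{i=1}^n(-1)^{\mu_i}
q^{3\binom{\mu_i}2+(n-i+1)\mu_i}\\
\cdot\prod_{1\le i<j\le n}(1-q^{j-i+\mu_i-\mu_j})
(1-q^{2n-i-j+\mu_i+\mu_j}).
\end{multline*}
\end{cor}

\begin{proof}
Take $m=0$ and omit the factor $S_k$ from~\eqref{eq:double}. The two
orders of summation now give
\[
\frac{S_r}{(q)_\infty}\sum_k(-1)^kq^{3\binom k2+(2r+1)k}\,h_s(y_{k+r})
=\sum_{u=0}^r\beta^{(r)}_uS_u\,q^{-us}.
\]
As $h_s$ is monic and $\beta^{(r)}_r=1$, column and row operations
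yield
\[
\det_{r,s}\Big(\sum_k(-1)^kq^{3\binom k2+(2r+1)k}\,y_{k+r}^s\Big)
=(q)_\infty^n\det_{r,s}\big(q^{-rs}\big).
\]
Call the summation index in row $r=n-i$ by the name $\mu_i$, and move
the sums outside the determinant. Evaluate the Vandermonde determinant
on each side, using $y_a-y_b=q^{-a}(1-q^{a-b})(1-q^{a+b})$ on the left.
Cancelling $\prod_r q^{-r^2}$ gives the result.
\end{proof}

The method depends on the products over $i<j$ being determinants, as
they are when $t=q$. This case contains all of Theorem~\ref{thm:main}.
The identities of~\cite{Coskun1} for general $t$, and for $t=q^k$ with
$k\ge2$, are not treated here.

\end{document}
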